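\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{condition}{Condition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\pf}{\mathcal L}
\newcommand{\npf}{\hat{\mathcal L}}
\newcommand{\sT}{\mathring T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Random transcendental dynamics without cones]{Random transcendental dynamics without cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
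Mayer and Urba\'nski proved that hyperbolic random systems of transcendental functions of finite order and balanced growth have Gibbs states, and that their transfer operators have a spectral gap. We give a short proof of this theorem. Nevanlinna's first main theorem replaces the uniform second main theorem. One inequality, which comes from Cauchy's estimate, replaces the invariant cones. Measurability follows from a limit formula, so no fixed point theorem and no topology on random measures are needed. We also show that one of the four hypotheses can be omitted.
\end{abstract}

\maketitle

The Ruelle--Perron--Frobenius theorem has many random and non-autonomous versions. For expanding maps of compact spaces we refer to Kifer \cite{Kif92}, to the monograph \cite{MSU11} and to the recent work of Climenhaga and Hemenway \cite{CH25}. Stadlbauer \cite{Sta} treats random countable Markov shifts by coupling. A transcendental function has infinite degree, an unbounded Julia set and in general no Markov partition, so these results do not apply to it.

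Building on their deterministic theory \cite{MU08,MU10}, Mayer and Urba\'nski \cite{MU18} obtained the theorem for random compositions
$$f_x^n=f_{\theta^{n-1}(x)}\circ\dots\circ f_x$$
of hyperbolic transcendental functions with balanced growth. Their result has two parts: random Gibbs states exist, and the normalized transfer operators $\npf_x^n$ converge exponentially fast in the H\"older norm. These are Theorems 3.1 and 5.1 of \cite{MU18}, and they carry the same numbers here. Later developments are in \cite{MUZ,UZ}; see also the survey \cite{MU20}.

The only proof we know in this generality is the original one. It bounds the transfer operator from below by means of a uniform second main theorem \cite{CY01}. It then finds the Gibbs state as a Schauder--Tychonoff fixed point in Crauel's narrow topology \cite{Cra02}. Finally it builds two families of invariant cones and adapts a lemma of Bowen \cite{Bow75} to them, with the help of truncated functions. The present note does without all three steps.

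First, if a hyperbolic function omits a Julia point on a large disk, then it omits a whole disk of values on a slightly smaller one. The first main theorem therefore bounds the operator from below as well as from above (Proposition \ref{prop:bounds}).

Second, we work along a single orbit of $\theta$, where conformal measures come from a diagonal argument. Exponential convergence then expresses them by a formula, \eqref{eq:formula}, which makes them measurable.

Third, Cauchy's estimate shows that the preimages of any two Julia points lie next to each other (Lemma \ref{lem:mixing}). This leads to a two-norm inequality whose weak term is the value at \emph{one arbitrary point} $w$ of a bounded part of the Julia set:
$$\|\npf_x^Ng\|_\beta\le\ep\|g\|_\beta+C\,\npf_x^N|g|(w).$$
Applying it twice gives the spectral gap (Proposition \ref{prop:contraction}).

Several ingredients are borrowed. The choice of metric and the upper bound by the first main theorem are due to Mayer and Urba\'nski \cite{MU08,MU10}. From \cite{MU18} we keep the idea of an invariant set of measures with half of their mass in a fixed disk, and the induction that separates large from bounded points in Proposition \ref{prop:uniform}. Working fiberwise and proving measurability afterwards is the strategy of \cite{MSU11}. Cancelling the overlap of positive and negative parts is Doeblin's argument; see \cite{OSY09} for coupling of time-dependent expanding maps. We turn this cancellation into the contraction of an equivalent norm, as Hairer and Mattingly \cite{HM11} and Ca\~nizo and Mischler \cite{CM21} do for Harris' theorem.

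No result of \cite{MU18} is used. Apart from textbook function theory and measure theory, the proofs of Theorems \ref{thm:gibbs} and \ref{thm:expo} quote only the first main theorem and the measurable projection theorem. Section \ref{sec:clt} recovers the statistical corollaries. Section \ref{sec:poles} is a supplement, not needed for the main proof. It removes Condition \ref{C4}, which is necessary if the functions are to have poles.

\section{Hyperbolic random systems}

The setting is that of \cite{MU18}. Let $(X,\mathfrak F,m)$ be a complete probability space and let $\theta:X\to X$ be invertible, measure preserving and ergodic. Let $f_x:\C\to\hat\C$, $x\in X$, be meromorphic functions such that $x\mapsto f_x(z)$ is measurable for each $z$. The Julia set $\J_x$ consists of the points of $\C$ that have no neighborhood on which the maps $f_x^n$, $n\ge1$, are defined and form a normal family. It is closed, and $f_x^{-1}(\J_{\theta(x)})\subset\J_x$ because $f_x$ is open. We put $\J=\bigcup_x\{x\}\times\J_x$.

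We write $\D(z,r)$ for open disks, $\D_r=\D(0,r)$, and
$$\br z=1+|z|,\qquad \Delta_R=\{z\in\C:\br z\le R\}.$$
The Ahlfors--Shimizu characteristic $\sT_x$ of $f_x$ is recalled in Section \ref{sec:fmt}. The family $(f_x)$ is a \emph{transcendental random system} if the following conditions hold for all $x\in X$, with constants independent of $x$.

\begin{condition}\label{C1}
$\omega(r)\le\sT_x(r)\le C_\rho r^\rho$ for $r\ge1$, where $\rho>0$ and $\omega$ is a fixed function with $\omega(r)/\log r\to\infty$ as $r\to\infty$.
\end{condition}

\begin{condition}\label{C2}
For some $T>0$, the function $f_x$ maps a point of $\J_x\cap\D_T$ into $\J_{\theta(x)}\cap\D_T$.
\end{condition}

\begin{condition}\label{C3}
$|f_x'(z)|\asymp\br z^{\alpha_1}\br{f_x(z)}^{\alpha_2}$ for $z\in\J_x\setminus f_x^{-1}(\infty)$, where $\alpha_2>0$ and $\alpha:=\alpha_1+\alpha_2>0$.
\end{condition}

\begin{condition}\label{C4}
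$|(f_x^N)'|\le C_{R,N}$ on $\D_R\cap f_x^{-N}(\D_R)$, for all $R>0$ and $N\ge1$.
\end{condition}

Here and below, $\preceq$ and $\asymp$ denote one-sided and two-sided inequalities up to a constant factor. Constants may depend on the system and on parameters fixed beforehand. They never depend on the fiber.

\begin{dfn}
The system is \emph{hyperbolic} if there are $0<\delta\le\frac14$, $c>0$ and $\gamma>1$ with the following properties for all $x\in X$ and $n\ge1$.
\begin{enumerate}
\item If $w\in\J_{\theta^n(x)}$, then all inverse branches of $f_x^n$ exist on $\D(w,2\delta)$. That is, each component of the preimage of this disk is mapped conformally onto it.
\item $|(f_x^n)'|\ge c\gamma^n$ at the points of $\J_x$ where $f_x^n$ is holomorphic.
\end{enumerate}
\end{dfn}

From now on $(f_x)$ is a hyperbolic transcendental random system. By Koebe's distortion theorem there is $K\ge1$ such that every inverse branch $\psi$ in (1) satisfies
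\begin{equation}\label{eq:koebe}
|\psi'|\le K\gamma^{-n}\quad\text{and}\quad|\psi''/\psi'|\le K\qquad\text{on }\overline\D(w,\delta).
\end{equation}
In particular $\psi(\overline\D(w,\delta))$ has diameter at most $K\gamma^{-n}$.

\subsection{Mixing of preimages}
The next lemma takes the place of \cite[Lemma 1.3]{MU18}. It is weaker, since $z$ is not an arbitrary Julia point, but it is all we need.

\begin{lem}\label{lem:mixing}
Given $R\ge1$ and $r>0$, let $N_0=N_0(R,r)\ge1$ satisfy $\big(\frac{4R^2}{c\delta}+K\big)\gamma^{-N_0}<r$. Let $N\ge N_0$ and $w,w'\in\J_{\theta^N(x)}\cap\Delta_R$. Then for every $z\in f_x^{-N}(w)$ there is $z'\in f_x^{-N}(w')$ with $|z-z'|<r$.
\end{lem}

\begin{proof}
The function $G=f_x^N$ is holomorphic outside a closed countable set. Suppose that it takes no value of $\D(w',\delta)$ on a disk $\D(z,d)$. Then $1/(G-w')$ is bounded by $1/\delta$ there. It extends holomorphically to the whole disk, because closed countable sets are removable for bounded functions. Cauchy's estimate gives $|G'(z)|/|G(z)-w'|^2\le1/(\delta d)$. Hence
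\begin{equation}\label{eq:cauchy}
\dist\big(z,G^{-1}(\D(w',\delta))\big)\le\frac{|G(z)-w'|^2}{\delta\,|G'(z)|}\le\frac{4R^2}{c\delta}\gamma^{-N}.
\end{equation}
Each component of $G^{-1}(\D(w',\delta))$ contains a preimage of $w'$ and has diameter at most $K\gamma^{-N}$.
\end{proof}

\section{Estimates for the transfer operators}

Fix $t>\rho/\alpha$, and any $\tau\in(0,\alpha_2)$ such that $s:=(\alpha_1+\tau)t>\rho$. The derivative of a function $f$ in the metric $\br z^{-\tau}|dz|$ is $|f'(z)|_\tau=|f'(z)|\br z^\tau\br{f(z)}^{-\tau}$. The transfer operators $\pf_x=\pf_x^1$ and their compositions $\pf_x^n=\pf_{\theta^{n-1}(x)}\circ\dots\circ\pf_x$ are given by
$$\pf_x^ng(w)=\sum_{f_x^n(z)=w}|(f_x^n)'(z)|_\tau^{-t}\,g(z),\qquad w\in\J_{\theta^n(x)},$$
for real functions $g$ on $\J_x$. With $\eta=(\alpha_2-\tau)t>0$, Condition \ref{C3} says that
\begin{equation}\label{eq:series}
\pf_xg(w)\asymp\br w^{-\eta}\sum_{f_x(z)=w}\br z^{-s}g(z)\qquad\text{for }g\ge0.
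\end{equation}
Fix $a>0$ so small that $s-3a>\rho$ and $b:=\eta-a>0$. Value distribution theory enters only through the following statement, which is proved in Section \ref{sec:fmt}.

\begin{prop}\label{prop:bounds}
There is $C_0\ge1$ such that, for all $x\in X$ and $w\in\J_{\theta(x)}$,
$$C_0^{-1}\br w^{-b-2a}\le\pf_x\one(w)\le\pf_x\big(\br\cdot^{3a}\big)(w)\le C_0\br w^{-b}.$$
\end{prop}

\subsection{H\"older functions}
Fix $0<\beta\le1$. Let $\cH_\beta(\J_x)$ be the Banach space of real functions on $\J_x$ with finite norm
$$\|g\|_\beta=\|g\|_\infty+\sup_{z\ne z'}\frac{|g(z)-g(z')|}{|z-z'|^\beta}.$$
In \cite{MU18} the supremum runs over pairs within a fixed small distance. The two norms are equivalent, uniformly in $x$.

\begin{lem}\label{lem:distortion}
The operators $\pf_x^n$ preserve bounded continuous functions. There is $K_1\ge1$ such that, for all $n\ge0$,
\begin{gather}
\pf_x^n\one(w')\le K_1\pf_x^n\one(w)\qquad\text{if }|w-w'|\le\delta,\label{eq:dist}\\
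\|\pf_x^ng\|_\beta\le K_1\big(\|\pf_x^n|g|\|_\infty+\gamma^{-n\beta}\|\pf_x^n\one\|_\infty\|g\|_\beta\big).\label{eq:twonorm}
\end{gather}
\end{lem}

\begin{proof}
On $\overline\D(w,\delta)\cap\J_{\theta^n(x)}$ we have $\pf_x^ng=\sum_\psi e_\psi\cdot g\circ\psi$, where $\psi$ runs over the inverse branches and $e_\psi=|\psi'|_\tau^t$. The function $\log\br\cdot$ is $1$-Lipschitz. So by \eqref{eq:koebe} the functions $\log e_\psi$ are uniformly Lipschitz on $\overline\D(w,\delta)$. This gives \eqref{eq:dist} and uniform convergence of the series, hence continuity. It also gives, for $|w-w'|\le\delta$,
\begin{align*}
|\pf_x^ng(w)-\pf_x^ng(w')|
&\le\sum_\psi|e_\psi(w)-e_\psi(w')|\,|g(\psi(w))|+\sum_\psi e_\psi(w')\,|g(\psi(w))-g(\psi(w'))|\\
&\preceq|w-w'|\,\pf_x^n|g|(w)+(\gamma^{-n}|w-w'|)^\beta\|g\|_\beta\,\pf_x^n\one(w').
\end{align*}
For $|w-w'|>\delta$ the H\"older quotient is at most $2\delta^{-\beta}\|\pf_x^n|g|\|_\infty$.
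\end{proof}

\subsection{Measurability}
Since $m$ is complete, the projection to $X$ of a product measurable subset of $X\times\C^k$ belongs to $\mathfrak F$ \cite[Theorem III.23]{CV77}. Thus the supremum over $z$ of a measurable function of $(x,z)$ is measurable in $x$. In particular $x\mapsto\|g_x\|_\beta$ is measurable whenever $g:\J\to\mathbb R$ is measurable, where $g_x=g(x,\cdot)$. We write $g\in\cH_\beta(\J)$ if moreover $\int\|g_x\|_\beta\,dm<\infty$.

\begin{lem}\label{lem:meas}
The set $\J$ is measurable. If $g\ge0$ is bounded and continuous on $\C$, then $(x,w)\mapsto\pf^n_{\theta^{-n}(x)}g(w)$ is measurable on $\J$.
\end{lem}

\begin{proof}
The function $f_x(z)$ is measurable in $x$ and continuous in $z$, hence jointly measurable. So are the iterates and their derivatives, where defined. Let $Q(x,z)$ be the supremum over $n$ of the spherical derivatives of $f_x^n$ at $z$, with $Q(x,z)=\infty$ if the orbit of $z$ meets a pole. By Marty's theorem, the complement of $\J$ is the union of the measurable sets $\{x:\sup_UQ(x,\cdot)<\infty\}\times U$, where $U$ runs over the disks with rational center and radius.

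For $w\in\J_{\theta^n(x)}$, the series $\sum_\psi e_\psi\cdot g\circ\psi$ is continuous on all of $\D(w,\delta)$. We average it over $\D(w,1/k)$ with respect to area $dA$ and change variables:
$$\pf_x^ng(w)=\lim_{k\to\infty}\frac{k^2}\pi\int_{\{|f_x^n-w|<1/k\}}g\;|(f_x^n)'|_\tau^{-t}\,|(f_x^n)'|^2\,dA.$$
These integrals are measurable in $(x,w)$ by Tonelli's theorem.
\end{proof}

\section{Gibbs states}

A \emph{random measure} is a family of Borel probability measures $\nu_x$ on $\J_x$ such that $x\mapsto\nu_x(g_x)=\int g_x\,d\nu_x$ is measurable for all bounded measurable $g$ on $\J$. By the monotone class theorem, it is enough to check this for bounded Lipschitz functions $g\ge0$ of $z$ alone. Here is the first half of the theorem of Mayer and Urba\'nski.

\begin{thm}\label{thm:gibbs}
Let $(f_x)$ be a hyperbolic transcendental random system and let $t>\rho/\alpha$. There are a random measure $\nu$, a constant $C\ge1$ and a measurable function $\lambda:X\to[C^{-1},C]$ such that
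$$\pf_x^*\nu_{\theta(x)}=\lambda_x\nu_x\qquad\text{for every }x\in X.$$
If $\nu'$ is a random measure and $\pf_x^*\nu'_{\theta(x)}$ is a multiple of $\nu'_x$ for a.e.\ $x$, then $\nu'_x=\nu_x$ for a.e.\ $x$.
\end{thm}

We now construct the measures along one orbit. Measurability and uniqueness will be read off in Section \ref{sec:end}. Until then \emph{we fix $x\in X$ and abbreviate the index $\theta^j(x)$ to $j\in\Z$}. No constant will depend on $x$ or $j$.

\begin{prop}\label{prop:orbit}
There are $R_0\ge1$ and probability measures $\nu_j$ on $\J_j$, $j\in\Z$, such that $\nu_j(\Delta_{R_0})\ge\frac12$ and $\pf_j^*\nu_{j+1}=\lambda_j\nu_j$ with $\lambda_j\asymp1$.
\end{prop}

\begin{proof}
Choose $R=R_0$ with $R^a\ge4C_0^2\br T^a$. Let $\cM_j$ be the set of probability measures $\nu$ on $\J_j$ with $\nu(\br\cdot^{3a})\le R^{3a}/2$. It is tight and weakly closed, hence compact. It contains a point mass by Condition \ref{C2}.

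Let $\nu\in\cM_{j+1}$. Markov's inequality gives $\nu(\Delta_R)\ge\frac12$, so
$$I:=\int_{\Delta_R}\br w^{-b}\,d\nu\ge\tfrac12R^{-b}\ge\int_{\C\setminus\Delta_R}\br w^{-b}\,d\nu.$$
By Proposition \ref{prop:bounds},
$$C_0^{-1}R^{-2a}I\le\nu(\pf_j\one)\le\nu\big(\pf_j\br\cdot^{3a}\big)\le2C_0I.$$
Thus $\nu(\pf_j\one)\asymp1$, and the probability measure $\Phi_j\nu=\pf_j^*\nu/\nu(\pf_j\one)$ satisfies
$$\Phi_j\nu\big(\br\cdot^{3a}\big)\le2C_0^2R^{2a}\le R^{3a}/2.$$
So $\Phi_j$ maps $\cM_{j+1}$ into $\cM_j$. It is weakly continuous by Lemma \ref{lem:distortion}. Pick any $\sigma_n\in\cM_n$. Along a diagonal subsequence of $n\to\infty$, the measures $\Phi_j\cdots\Phi_{n-1}\sigma_n$ converge for every $j$. Their limits $\nu_j\in\cM_j$ satisfy $\Phi_j\nu_{j+1}=\nu_j$.
\end{proof}

Put $\npf_j=\lambda_j^{-1}\pf_j$ and $\npf_j^n=\npf_{j+n-1}\circ\dots\circ\npf_j$, so that $\nu_{j+n}(\npf_j^ng)=\nu_j(g)$. Two consequences of the above will be used repeatedly. With a constant $C_1\ge1$,
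\begin{gather}
\npf_j\one\le\npf_j\big(\br\cdot^{3a}\big)\le C_1\br\cdot^{-b},\label{eq:decay}\\
\min_{\J_j\cap\Delta_{R_0}}g\le2\nu_j(g)\qquad\text{for continuous }g\ge0.\label{eq:min}
\end{gather}

\section{Uniform bounds}

\begin{prop}\label{prop:uniform}
There is $M\ge1$ such that $\|\npf_j^ng\|_\beta\le M\|g\|_\beta$ for all $n\ge0$ and $g\in\cH_\beta(\J_j)$. In particular $\npf_j^n\one\le M$.
\end{prop}

For the proof we compare the values of the operator at two points.

\begin{lem}\label{lem:compare}
Let $R\ge1$, $0<r\le1$, $\ep>0$ and $N\ge N_0(R,r)$. There is $C$ with the following property. If $u,v\ge0$ are bounded functions on $\J_j$, and $u(z)\le v(z')$ whenever $|z-z'|<r$, then
$$\npf_j^Nu(w)\le\ep\|u\|_\infty+C\,\npf_j^Nv(w')\qquad\text{for all }w,w'\in\J_{j+N}\cap\Delta_R.$$
\end{lem}

\begin{proof}
Choose $S\ge R$ with $C_1^NS^{-3a}\le\ep$. By \eqref{eq:decay} we have $\npf_j^N(\br\cdot^{3a})\le C_1^N$. So the preimages of $w$ outside $\Delta_S$ contribute at most $\ep\|u\|_\infty$ to $\npf_j^Nu(w)$.

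Let $z\in\Delta_S$ be a preimage of $w$, and let $z'\in\D_S$ be the preimage of $w'$ given by Lemma \ref{lem:mixing}. Condition \ref{C4} gives $|(f_j^N)'(z')|_\tau\le C_{S,N}\br S^\tau$. Hence the weight of $z'$ in the sum $\npf_j^Nv(w')$ is at least a constant $p=p(S,N)>0$, and
$$u(z)\le v(z')\le p^{-1}\npf_j^Nv(w').$$
The weights of all these points $z$ add up to at most $C_1^N$. So $C=C_1^N/p$ works.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
Let $u_n=\npf_j^n\one$ and $H_n=\|u_n\|_\infty\le C_1^n$. Choose $R\ge R_0$ with $C_1R^{-b}\le1$, and let $N=N_0(R,\delta)$. Outside $\Delta_R$ we have $u_{n+N}\le H_{n+N-1}$ by \eqref{eq:decay}.

By \eqref{eq:min} there is $w'\in\J_{j+n+N}\cap\Delta_{R_0}$ with $u_{n+N}(w')\le2$. By \eqref{eq:dist} we may apply Lemma \ref{lem:compare} with $u=u_n$, $v=K_1u_n$, $r=\delta$ and $\ep=\frac12$. It gives $u_{n+N}\le\frac12H_n+2K_1C$ on $\Delta_R$. Therefore
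$$H_{n+N}\le\max\big\{H_{n+N-1},\ \tfrac12H_n+2K_1C\big\}.$$
By induction $H_n\le\max\{C_1^N,4K_1C\}$ for all $n$. Now apply \eqref{eq:twonorm}.
\end{proof}

\section{Invariant densities and contraction without cones}

We come to the second half of the theorem of Mayer and Urba\'nski.

\begin{thm}\label{thm:expo}
In the situation of Theorem \ref{thm:gibbs}, let $\npf_x=\lambda_x^{-1}\pf_x$.
\begin{enumerate}
\item There is a positive $h\in\cH_\beta(\J)$ with $\npf_xh_x=h_{\theta(x)}$, $\nu_x(h_x)=1$ and $\|h_x\|_\beta\le M$ for all $x$. Every $g\in\cH_\beta(\J)$ with $\npf_xg_x=g_{\theta(x)}$ a.e.\ is a.e.\ a constant multiple of $h$.
\item There are $B>0$ and $0<\vartheta<1$ such that, for all $x\in X$, $n\ge0$ and $g\in\cH_\beta(\J_x)$,
$$\big\|\npf_x^ng-\nu_x(g)\,h_{\theta^n(x)}\big\|_\beta\le B\vartheta^n\|g\|_\beta.$$
\end{enumerate}
\end{thm}

\subsection{A pointwise two-norm inequality}
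We continue to work along the fixed orbit.

\begin{lem}\label{lem:key}
Let $R\ge1$ and $\ep>0$. For every sufficiently large $N$ there is $C>0$ such that
$$\|\npf_j^Ng\|_\beta\le\ep\|g\|_\beta+C\,\npf_j^N|g|(w)\qquad\text{for all }g\in\cH_\beta(\J_j),\ w\in\J_{j+N}\cap\Delta_R.$$
\end{lem}

\begin{proof}
We may assume that $\|g\|_\beta=1$, that $\ep\le1$ and, enlarging $R$, that $C_1R^{-b}\le\ep$. Let $r=\ep^{1/\beta}$ and $N\ge N_0(R,r)$. Note that $\gamma^{-N\beta}\le\ep$.

Outside $\Delta_R$ we have $\npf_j^N|g|\le M\npf_{j+N-1}\one\le M\ep$. On $\Delta_R$ we apply Lemma \ref{lem:compare} to $u=\max\{|g|-\ep,0\}$ and $v=|g|$. Since $|g|\le\ep+u$, the two cases together give
$$\|\npf_j^N|g|\|_\infty\le M\ep+\ep+C\,\npf_j^N|g|(w).$$
By \eqref{eq:twonorm}, $\|\npf_j^Ng\|_\beta\le3K_1M\ep+K_1C\,\npf_j^N|g|(w)$. This proves the lemma, since $K_1$ and $M$ do not depend on $\ep$.
\end{proof}

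\subsection{Contraction of an equivalent norm}

\begin{prop}\label{prop:contraction}
There are $B_0>0$ and $0<\vartheta<1$ such that $\|\npf_j^ng\|_\beta\le B_0\vartheta^n\|g\|_\beta$ for all $n\ge0$ and all $g\in\cH_\beta(\J_j)$ with $\nu_j(g)=0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:key} with $R=R_0$, $\ep=1/(4M)$ and some admissible $N=N_1$. By \eqref{eq:min} we can choose $w$ with $\npf_j^{N_1}|g|(w)\le2\nu_j(|g|)$. With Proposition \ref{prop:uniform} we get a constant $A>0$ such that
\begin{equation}\label{eq:LY}
\|\npf_j^ng\|_\beta\le\tfrac14\|g\|_\beta+A\,\nu_j(|g|)\qquad\text{for all }n\ge N_1.
\end{equation}

Apply Lemma \ref{lem:key} again, with $R=R_0$ and $\ep=1/(8A)$. This gives $N\ge N_1$ and $C$. Write $P=\npf_j^N$. Let $\nu_j(g)=0$ and let $g^\pm$ be the positive and negative parts of $g$. Since $P|g|-|Pg|=2\min\{Pg^+,Pg^-\}$, the mass lost by cancellation is
$$D:=\nu_j(|g|)-\nu_{j+N}(|Pg|)=2\,\nu_{j+N}\big(\min\{Pg^+,Pg^-\}\big).$$
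By \eqref{eq:min}, one of the functions $Pg^\pm$ is at most $D$ at some point of $\J_{j+N}\cap\Delta_{R_0}$. Replacing $g$ by $-g$ if necessary, we assume that it is $Pg^+$. We use Lemma \ref{lem:key} for $g^+$ at this point. Since $\|g^+\|_\beta\le\|g\|_\beta$,
$$\nu_j(|g|)=2\nu_j(g^+)=2\nu_{j+N}(Pg^+)\le2\|Pg^+\|_\beta\le\frac{\|g\|_\beta}{4A}+2CD.$$
Inserting this into \eqref{eq:LY} gives $\|Pg\|_\beta\le\frac12\|g\|_\beta+2ACD$.

On each fiber define $\|g\|_*=\|g\|_\beta+2AC\,\nu_j(|g|)$. Then $\|g\|_\beta\le\|g\|_*\le(1+2AC)\|g\|_\beta$, and the last inequality reads
$$\|Pg\|_*\le\|g\|_*-\tfrac12\|g\|_\beta\le\Big(1-\frac1{2+4AC}\Big)\|g\|_*.$$
Since $\nu_{j+N}(Pg)=0$, this can be iterated. Proposition \ref{prop:uniform} takes care of the remainder of $n$ modulo $N$.
\end{proof}

\subsection{From one orbit to the random system}\label{sec:end}

\begin{proof}[Proof of Theorems \ref{thm:gibbs} and \ref{thm:expo}]
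\emph{Densities.} We have
$$\npf_{j-n-1}^{n+1}\one-\npf_{j-n}^n\one=\npf_{j-n}^n\big(\npf_{j-n-1}\one-\one\big),$$
and the function in parentheses has mean zero and norm at most $M+1$. By Proposition \ref{prop:contraction}, the limit $h_j=\lim_n\npf_{j-n}^n\one\ge0$ exists in $\cH_\beta(\J_j)$. It satisfies $\npf_jh_j=h_{j+1}$, $\nu_j(h_j)=1$ and $\|h_j\|_\beta\le M$. The same proposition, applied to $g-\nu_j(g)h_j$, gives
\begin{equation}\label{eq:conv}
\|\npf_j^ng-\nu_j(g)h_{j+n}\|_\beta\le B_0(1+M)\vartheta^n\|g\|_\beta.
\end{equation}
Lemma \ref{lem:key}, applied to $h_{j-N}$ with $\ep=1/(2M)$, gives $1\le\|h_j\|_\beta\le\frac12+Ch_j(w)$. So for each $R$ there is $c_R>0$ with
\begin{equation}\label{eq:positive}
h_j\ge c_R\quad\text{on }\J_j\cap\Delta_R.
\end{equation}

\emph{Measurability.} Let $g\ge0$ be bounded and Lipschitz on $\C$. Since $\|h_{j+n}\|_\infty\ge1$, we get from \eqref{eq:conv}
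\begin{equation}\label{eq:formula}
\nu_j(g)=\lim_{n\to\infty}\frac{\|\npf_j^ng\|_\infty}{\|\npf_j^n\one\|_\infty}=\lim_{n\to\infty}\frac{\|\pf_{\theta^j(x)}^ng\|_\infty}{\|\pf_{\theta^j(x)}^n\one\|_\infty}.
\end{equation}
Hence $\nu_j$ depends only on the point $\theta^j(x)$, and not on the choices made in Proposition \ref{prop:orbit}. We obtain a single family $(\nu_x)_{x\in X}$. By \eqref{eq:formula} and Lemma \ref{lem:meas} it is a random measure. The same lemma shows that $\lambda_x=\nu_{\theta(x)}(\pf_x\one)$ and $h_x=\lim_n\npf^n_{\theta^{-n}(x)}\one$ are measurable. This proves both theorems except for the uniqueness statements.

\emph{Uniqueness of $h$.} Let $g\in\cH_\beta(\J)$ satisfy $\npf_xg_x=g_{\theta(x)}$ a.e. Then $\nu_x(g_x)$ is $\theta$-invariant, hence a.e.\ constant. After subtracting a multiple of $h$ we may assume that it vanishes. Integrating \eqref{eq:conv} gives $\int\|g_x\|_\beta\,dm\preceq\vartheta^n\int\|g_x\|_\beta\,dm$ for all $n$. So $g_x=0$ a.e.

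\emph{Uniqueness of $\nu$.} Let $\nu'$ be as in Theorem \ref{thm:gibbs}. The sets $\{x:\nu'_x(\Delta_R)\ge\frac12\}$, $R=1,2,\dots$, cover $X$. By Poincar\'e recurrence, a.e.\ $x$ returns to one of them at infinitely many times $n$. At these times $\nu'_{\theta^n(x)}(h_{\theta^n(x)})\ge c_R/2$ by \eqref{eq:positive}. Along them, \eqref{eq:conv} gives
$$\nu'_x(g)=\frac{\nu'_{\theta^n(x)}(\npf_x^ng)}{\nu'_{\theta^n(x)}(\npf_x^n\one)}\longrightarrow\nu_x(g)$$
for all $g\in\cH_\beta(\J_x)$. Thus $\nu'_x=\nu_x$.
\end{proof}

\section{Correlations and the central limit theorem}\label{sec:clt}

For completeness we derive the two corollaries given in \cite[Section 6]{MU18}. The arguments are the usual ones. Let $\mu_x=h_x\nu_x$, and let $\mu=\int\mu_x\,dm(x)$ be the resulting measure on $\J$. It is invariant under $F(x,z)=(\theta(x),f_x(z))$, because $\npf_x((g\circ f_x)h_x)=g\,h_{\theta(x)}$.

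\begin{thm}
Let $\varphi\in\cH_\beta(\J)$ satisfy $\mu_x(\varphi_x)=0$ for a.e.\ $x$.
\begin{enumerate}
\item If $p,q\in[1,\infty]$, $\frac1p+\frac1q=1$, and $g$ is measurable on $\J$, then
$$\Big|\int(g\circ F^n)\,\varphi\,d\mu\Big|\le BM\vartheta^n\,\big\|\nu_x(|g_x|)\big\|_{L^p(m)}\,\big\|\,\|\varphi_x\|_\beta\big\|_{L^q(m)}$$
whenever both norms on the right are finite.
\item Suppose that $\varphi$ is bounded and not of the form $u-u\circ F$ with $u\in L^2(\mu)$. Then $n^{-1/2}\sum_{k<n}\varphi\circ F^k$ converges in law to a centered normal distribution of positive variance.
\end{enumerate}
\end{thm}

\begin{proof}
The integral in (1) over the fiber $\J_x$ equals $\nu_{\theta^n(x)}\big(g_{\theta^n(x)}\,\npf_x^n(\varphi_xh_x)\big)$. By Theorem \ref{thm:expo}, $|\npf_x^n(\varphi_xh_x)|\le BM\vartheta^n\|\varphi_x\|_\beta$. H\"older's inequality now gives (1).

Next, $\mu$ is ergodic. Indeed, let $E$ be invariant. Apply (1) to $g=\one_E$ and to the observables $\one_Y(x)(u(z)-\mu_x(u))$, with $Y\in\mathfrak F$ and $u$ bounded and Lipschitz. Letting $n\to\infty$, we find $\one_{E_x}\mu_x=\mu_x(E_x)\mu_x$ for a.e.\ $x$. So the $\theta$-invariant function $\mu_x(E_x)$ is a.e.\ $0$ or a.e.\ $1$.

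Let $U^*$ be the adjoint of $g\mapsto g\circ F$ on $L^2(\mu)$. Gordin's theorem \cite{Gor69} states that the conclusion of (2) holds for an ergodic system and a centered $\varphi\in L^2$ that is not an $L^2$-coboundary, provided that $\sum_n\|U^{*n}\varphi\|_2<\infty$. We have $|U^{*n}\varphi|\le\|\varphi\|_\infty$. So (1), with $g=U^{*n}\varphi$ and $p=\infty$, gives $\|U^{*n}\varphi\|_2^2=O(\vartheta^n)$.
\end{proof}

\section{Appendix: The first main theorem and functions with poles}

\subsection{Proof of Proposition \ref{prop:bounds}}\label{sec:fmt}
Write $f=f_x$. For $v\ne f(0)$, let $n(r,v)$ be the number of solutions of $f(z)=v$ with $|z|\le r$, counted with multiplicity. Put
$$N(r,v)=\int_0^rn(y,v)\,\frac{dy}y,\qquad\sT_x(r)=\int_0^r\Big(\frac1\pi\int_{\D_y}\frac{|f'|^2}{(1+|f|^2)^2}\,dA\Big)\frac{dy}y.$$
Let $[\xi,v]=|\xi-v|(1+|\xi|^2)^{-1/2}(1+|v|^2)^{-1/2}\le1$ be the chordal distance. The first main theorem, in the form of Ahlfors and Shimizu \cite[Chapter 1]{Hay64}, is the identity
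\begin{equation}\label{eq:fmt}
\sT_x(r)+\log\frac1{[f(0),v]}=N(r,v)+\frac1{2\pi}\int_0^{2\pi}\log\frac1{[f(re^{i\phi}),v]}\,d\phi.
\end{equation}
All four terms are nonnegative. Since $\br\xi\le\br v+|\xi-v|$, we also have
\begin{equation}\label{eq:chordal}
1/[\xi,v]\le2\br v^2/\delta\qquad\text{for }\xi\in\hat\C\setminus\D(v,\delta).
\end{equation}
Now let $w\in\J_{\theta(x)}$.

\emph{Upper bound.} One of the two points $v=w\pm\delta$ satisfies $|f(0)-v|\ge\delta$. By \eqref{eq:koebe}, the inverse branches pair the preimages of $w$ with those of $v$, at distance at most $K$. For $r\ge1$, \eqref{eq:fmt}, \eqref{eq:chordal} and Condition \ref{C1} give
$$n(r,w)\le n(r+K,v)\le N(e(r+K),v)\le\sT_x(e(r+K))+\log\frac{2\br v^2}\delta\preceq r^\rho\br w^a.$$
Since $s-3a>\rho$, it follows that
$$\sum_{f(z)=w}\br z^{3a-s}\le\sum_{k\ge0}2^{k(3a-s)}\,n(2^{k+1},w)\preceq\br w^a.$$
By \eqref{eq:series}, $\pf_x(\br\cdot^{3a})(w)\preceq\br w^{a-\eta}=\br w^{-b}$.

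\emph{Lower bound.} Choose $r_1\ge1$ such that $\omega(r)>\frac{2s}a\log r+\log\frac2\delta$ for all $r\ge r_1$. Take $r=r_1\br w^{a/s}$, so that $\sT_x(r)>\log(2\br w^2/\delta)$. If $f$ took no value of $\D(w,\delta)$ on $\overline\D_r$, then $N(r,w)=0$, and \eqref{eq:fmt} and \eqref{eq:chordal} with $v=w$ would give the opposite inequality. So $f$ takes such a value. By \eqref{eq:koebe}, $w$ then has a preimage $z$ with $|z|\le r+K$, whence $\br z^s\preceq\br w^a$. This one term of \eqref{eq:series} gives $\pf_x\one(w)\succeq\br w^{-\eta-a}=\br w^{-b-2a}$. \qed

\subsection{Removing Condition \ref{C4}}\label{sec:poles}
Taken literally, Condition \ref{C4} with $N=2$ excludes poles. Indeed, by Picard's theorem and hyperbolicity, a point $w\in\J_{\theta^2(x)}$ has preimages $\zeta_k\to\infty$ under $f_{\theta(x)}$. If $f_x$ has a pole, then there are points $z_k$ tending to it with $f_x(z_k)=\zeta_k$. They satisfy $f_x^2(z_k)=w$ and $|(f_x^2)'(z_k)|\ge c|f_x'(z_k)|\to\infty$. The following supplement is therefore needed to cover examples such as the tangent family.

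\begin{prop}\label{prop:poles}
All theorems of this paper hold for hyperbolic systems that satisfy only Conditions \ref{C1}--\ref{C3}.
\end{prop}

\begin{lem}\label{lem:poles}
For such a system, fix $R$, $r$, $N\ge N_0(R,r)$ and $S\ge1$. There is $C$ with the following property. If, in Lemma \ref{lem:mixing}, the points $z,f_x(z),\dots,f_x^{N-1}(z)$ lie in $\Delta_S$, then $z'$ can be chosen with $|(f_x^N)'(z')|\le C$.
\end{lem}

\begin{proof}
We first show that $\{f_x:x\in X\}$ is a normal family. Pick $q_x\in\J_{\theta(x)}\cap\D_T$. If $\zeta\in\D_L$ and $|f_x(\zeta)-q_x|\le\delta$, then the inverse branch through $\zeta$ sends $q_x$ into $\J_x\cap\D_{L+K}$. So Condition \ref{C3} and \eqref{eq:koebe} bound $|f_x'(\zeta)|$ by a constant $C_L$. Hence $\min\{|f_x-q_x|,\delta\}$ is $C_L$-Lipschitz on $\D_L$. On any disk of radius $\delta/(4C_L)$ in $\D_L$, either $f_x-q_x$ or its reciprocal is therefore bounded by $4/\delta$. Normality follows from Montel's theorem. No limit function is constant, since by Condition \ref{C2} and expansion the spherical derivative of $f_x$ is at least $c/(1+T^2)$ somewhere in $\D_T$.

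Suppose now that, for each $k$, the constant $C=k$ fails for some $x_k,z_k,w_k,w_k'$. Passing to a subsequence, we have $z_k\to z$, $w_k'\to w'$ and $f_{\theta^i(x_k)}\to g_i$ for $0\le i<N$, with $g_i$ meromorphic and not constant. Let $E$ be the closed countable set of points sent to $\infty$ by one of the maps $g_i\circ\dots\circ g_0$. Outside $E$, the maps $f_{x_k}^N$ converge locally uniformly to $G=g_{N-1}\circ\dots\circ g_0$.

The orbits of the $z_k$ are uniformly bounded up to time $N$. So $z\notin E$, $G(z)\in\Delta_R$ and $|G'(z)|\ge c\gamma^N$, and the proof of \eqref{eq:cauchy} applies to $G$. It yields $\zeta\notin E$ with $|G(\zeta)-w'|<\delta$ and $|\zeta-z|+K\gamma^{-N}<r$. For large $k$ we have $f_{x_k}^N(\zeta)\in\D(w_k',\delta)$, and the inverse branch through $\zeta$ sends $w_k'$ to a point $z_k'$ with $|z_k'-z_k|<r$. By \eqref{eq:koebe},
$$|(f_{x_k}^N)'(z_k')|\asymp|(f_{x_k}^N)'(\zeta)|\longrightarrow|G'(\zeta)|<\infty,$$
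a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poles}]
Condition \ref{C4} was used only in the proof of Lemma \ref{lem:compare}. In that proof, choose $S\ge R$ with $NC_1^NS^{-3a}\le\ep$, and discard the preimages $z$ of $w$ with $f_j^i(z)\notin\Delta_S$ for some $0\le i<N$. By \eqref{eq:decay} their total weight is at most
$$\sum_{i=0}^{N-1}\npf_{j+i}^{N-i}\big(\one_{\C\setminus\Delta_S}\,\npf_j^i\one\big)(w)\le NC_1^NS^{-3a}\le\ep.$$
For the remaining preimages, Lemma \ref{lem:poles} replaces Condition \ref{C4}.
\end{proof}

\end{document}
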